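\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{parskip}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\MGrz}{\mathbf{MGrz}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\Sub}{\operatorname{Sub}}

\title{The Finite Model Property of the Monadic Grzegorczyk Logic: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B45, 03B25}
\keywords{Modal logic, monadic fragment, Grzegorczyk logic, filtration, finite model property}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bezhanishvili and Khan that the monadic Grzegorczyk logic $\MGrz$ has the finite model property. The finite countermodel is defined in one step, as a quotient of the canonical model, and is partially ordered with the help of a numerical rank. Its size is at most doubly exponential in the length of the refuted formula. With one extra clause, the proof also applies in the presence of the Barcan formula.
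\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Grzegorczyk logic $\Grz$ is the modal logic of finite partial orders, and is closely tied to intuitionistic logic through the G\"odel translation (see, e.g., \cite{CZ}). Its monadic extension $\MGrz$, due to Esakia \cite{Esa88}, has a second modality $\exists$, which behaves as a quantifier over one fixed variable.

For the monadic G\"odel-L\"ob logic, the finite model property (fmp) was obtained by Japaridze \cite{Jap}. The case of $\MGrz$ was settled much later by Bezhanishvili and Khan \cite{BK24}, who concluded from it that $\MGrz$ axiomatizes the one-variable fragment of the predicate logic $\mathbf{QGrz}$. Their proof builds on the selective filtrations of \cite{Gre,BBI}. It first develops a theory of strongly maximal points in descriptive frames. A countermodel is then grown in stages, each of which adds three kinds of witnesses and repairs commutativity in an inner loop. Finally, the chains within and between the clusters of the result are shown to be bounded. In \cite{BK25}, they extend this method to the Barcan formula, using in addition the local tabularity of logics of finite depth. We are not aware of another proof.

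The proof below needs no selection process, and hence no termination argument. We identify two points of the canonical model when they have the same \emph{type} and the same \emph{quasistate}, the latter being the set of types occurring in the $\exists$-cluster of the point. The quotient is finite and carries a natural preorder. What has to be done is to shrink this preorder to a partial order without losing witnesses or commutativity. For this we rank each quasistate by the least number of quasistates visible from a point that realizes it, and keep an arrow between different quasistates only if it lowers the rank. Commutativity survives because the rank is constant on clusters. Witnesses survive by Lemma~\ref{rank}, which is a single application of the Grzegorczyk axiom.

Several of the ingredients are borrowed. The quotient by types and quasistates is the one used by Gabbay and Shehtman for products with $\mathbf{S5}$ (see \cite{GS} and \cite[Thm.~5.27]{GKWZ}). Inside a quasistate, we order types as in the familiar completeness proof for $\Grz$ (see, e.g., \cite[Ch.~12]{Boo}). The points supplied by Lemma~\ref{passive} are Esakia's passive points \cite[Sec.~3.5]{Esa19}. The idea of applying the Grzegorczyk axiom to a union of clusters, and the distinction between horizontal and vertical arrows, both appear in \cite{BK24}. Our contribution is the rank and the resulting direct definition of the order. No result of \cite{BK24,BK25} is used in the proof.

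In Section~\ref{prelim}, we recall $\MGrz$ and the standard facts about its canonical model. Section~\ref{construction} contains the proof of the fmp. In Section~\ref{conclusion}, we adapt it to the Barcan formula and to the universal modality.

\section{Monadic \texorpdfstring{$\Grz$}{Grz}}\label{prelim}

Formulae are built from propositional letters using $\neg$, $\vee$, $\Diamond$, and $\exists$. The other Boolean connectives and $\Box$ are the usual abbreviations. The logic $\MGrz$ is the least normal bimodal logic containing the $\mathbf{S4}$ axioms for $\Diamond$, the $\mathbf{S5}$ axioms for $\exists$, and the formulae
\[
\exists\Diamond p\to\Diamond\exists p
\qquad\text{and}\qquad
\Box(\Box(p\to\Box p)\to p)\to p .
\]
The last of these is the \emph{Grzegorczyk axiom}.

\begin{defn}
An \emph{$\mathbf{MS4}$-frame} is a triple $(X,R,E)$, where $R$ is a preorder and $E$ is an equivalence relation on a nonempty set $X$, satisfying \emph{commutativity}:
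\[
\text{if } x\mathrel{E}y\mathrel{R}z, \text{ then } x\mathrel{R}u\mathrel{E}z \text{ for some } u\in X.
\]
We interpret $\Diamond$ by $R$ and $\exists$ by $E$, and write $R[x]$ and $E[x]$ for the sets of successors of $x$.
\end{defn}

Commutativity is the frame condition of $\exists\Diamond p\to\Diamond\exists p$, and finite posets validate $\Grz$ (see, e.g., \cite[Sec.~3.8]{CZ}). Hence every finite $\mathbf{MS4}$-frame in which $R$ is a partial order validates $\MGrz$. To prove the fmp, it suffices to refute each non-theorem in such a frame.

Let $(X,R,E)$ be the canonical frame of $\MGrz$, and let $\models$ denote truth under the canonical valuation. We use two textbook facts about it (see, e.g., \cite[Ch.~4]{BRV}).
\begin{enumerate}
\item A formula is a theorem of $\MGrz$ iff it is true at every point of $X$.
\item $(X,R,E)$ is an $\mathbf{MS4}$-frame. Indeed, the canonical frame of a normal logic satisfies the frame condition of each Sahlqvist formula in the logic, and all our axioms other than the Grzegorczyk axiom are Sahlqvist.
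\end{enumerate}

For a formula $\alpha$, put
\[
\partial\alpha:=\Diamond(\neg\alpha\wedge\Diamond\alpha).
\]
This formula says that one can move to a point where $\alpha$ fails and from there to a point where it holds.

\begin{lem}\label{passive}
If $x\models\Diamond\alpha$, then there is $y\in R[x]$ with $y\models\alpha\wedge\neg\partial\alpha$.
\end{lem}

\begin{proof}
Substituting $\neg\alpha$ for $p$ in the Grzegorczyk axiom and taking the contrapositive gives the theorem $\alpha\to\Diamond(\alpha\wedge\neg\partial\alpha)$. Apply it at a successor of $x$ satisfying $\alpha$, and use the transitivity of $R$.
\end{proof}

\section{A finite quotient for \texorpdfstring{$\MGrz$}{MGrz}}\label{construction}

Fix a formula $\varphi$, let $\Sub(\varphi)$ be its set of subformulae, and put
\[
S=\Sub(\varphi)\cup\{\partial\psi\mid\Diamond\psi\in\Sub(\varphi)\}.
\]

\begin{defn}
The \emph{type} and the \emph{quasistate} of a point $x\in X$ are
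\[
\tau(x)=\{\alpha\in S\mid x\models\alpha\}
\qquad\text{and}\qquad
q(x)=\{\tau(y)\mid y\in E[x]\}.
\]
For a type $s$, let $s^\Diamond$ be the set of members of $s$ of the form $\Diamond\alpha$. For quasistates $\Gamma$ and $\Delta$, write
\[
\Gamma\preceq\Delta\iff\text{for each } s\in\Gamma \text{ there is } t\in\Delta \text{ with } s^\Diamond\supseteq t^\Diamond .
\]
\end{defn}

There are finitely many types and quasistates, the relation $\preceq$ is transitive, and $q$ is constant on $E$-clusters.

\begin{lem}\label{monotone}
If $x\mathrel{R}y$, then $\tau(x)^\Diamond\supseteq\tau(y)^\Diamond$ and $q(x)\preceq q(y)$.
\end{lem}

\begin{proof}
The first claim holds because $R$ is transitive. For the second, let $x'\in E[x]$. By commutativity, $x'\mathrel{R}y'\mathrel{E}y$ for some $y'$. Then $\tau(y')\in q(y)$, and $\tau(x')^\Diamond\supseteq\tau(y')^\Diamond$ by the first claim.
\end{proof}

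\begin{defn}
For $x\in X$, let $N(x)=\{q(y)\mid y\in R[x]\}$. The \emph{rank} of a quasistate $\Gamma$ is
\[
\rho(\Gamma)=\min\{\,|N(x)| : x\in X \text{ and } q(x)=\Gamma\,\}.
\]
\end{defn}

The next lemma is the key step. It provides points from which every change of quasistate lowers the rank.

\begin{lem}\label{rank}
For each quasistate $\Gamma$ and each $s\in\Gamma$, there is $x\in X$ such that $q(x)=\Gamma$, $\tau(x)=s$, and every $y\in R[x]$ satisfies $q(y)=\Gamma$ or $\rho(q(y))<\rho(\Gamma)$.
\end{lem}

\begin{proof}
For $t\subseteq S$, let $\chi_t=\bigwedge_{\alpha\in t}\alpha\wedge\bigwedge_{\alpha\in S\setminus t}\neg\alpha$. The formula
\[
\gamma=\bigwedge_{t\in\Gamma}\exists\chi_t\;\wedge\bigwedge_{t\subseteq S,\ t\notin\Gamma}\neg\exists\chi_t
\]
is true exactly at the points with quasistate $\Gamma$. Choose $u$ with $q(u)=\Gamma$ and $|N(u)|=\rho(\Gamma)$. Since $u\models\Diamond\gamma$, Lemma~\ref{passive} gives $w\in R[u]$ with $w\models\gamma\wedge\neg\partial\gamma$. As $s\in\Gamma=q(w)$, there is $x\in E[w]$ with $\tau(x)=s$, and $q(x)=\Gamma$.

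Suppose $x\mathrel{R}y$ and $q(y)\neq\Gamma$. By commutativity, $w\mathrel{R}z\mathrel{E}y$ for some $z$. Then $q(z)=q(y)$, so $z\models\neg\gamma$. Because $w\models\neg\partial\gamma$, it follows that $z\not\models\Diamond\gamma$; that is, $\Gamma\notin N(z)$. On the other hand, $\Gamma\in N(u)$, and $N(z)\subseteq N(u)$ since $u\mathrel{R}z$. Therefore,
\[
\rho(q(y))=\rho(q(z))\leq|N(z)|<|N(u)|=\rho(\Gamma).\qedhere
\]
\end{proof}

We now define the finite model. Its set of points is
\[
\widehat X=\{(q(x),\tau(x))\mid x\in X\}=\{(\Gamma,s)\mid \Gamma\text{ is a quasistate and } s\in\Gamma\}.
\]
Put $(\Gamma,s)\mathrel{\widehat E}(\Delta,t)$ iff $\Gamma=\Delta$. Put $(\Gamma,s)<(\Delta,t)$ iff one of the following holds:
\begin{itemize}
\item[(H)] $\Gamma=\Delta$ and $s^\Diamond\supsetneq t^\Diamond$ \quad (a horizontal arrow);
\item[(V)] $\rho(\Gamma)>\rho(\Delta)$, $\Gamma\preceq\Delta$, and $s^\Diamond\supseteq t^\Diamond$ \quad (a vertical arrow).
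\end{itemize}
Let $\widehat R$ be the reflexive closure of $<$, let $\widehat{\mathfrak F}=(\widehat X,\widehat R,\widehat E)$, and let $\widehat v(p)=\{(\Gamma,s)\in\widehat X\mid p\in s\}$.

\begin{lem}\label{frame}
$\widehat{\mathfrak F}$ is a finite $\mathbf{MS4}$-frame and $\widehat R$ is a partial order.
\end{lem}

\begin{proof}
Clearly $\widehat X$ is finite, $\widehat E$ is an equivalence relation, and $<$ is irreflexive. The composite of two horizontal arrows is horizontal, and every other composite of two arrows is vertical. Hence $<$ is transitive, and $\widehat R$ is a partial order.

For commutativity, let $(\Gamma,s')\mathrel{\widehat E}(\Gamma,s)\mathrel{\widehat R}(\Delta,t)$. We need an $\widehat R$-successor of $(\Gamma,s')$ with first coordinate $\Delta$. If $\Delta=\Gamma$, take $(\Gamma,s')$ itself. Otherwise (V) holds, so $\rho(\Gamma)>\rho(\Delta)$ and $\Gamma\preceq\Delta$. The latter gives $t'\in\Delta$ with $(s')^\Diamond\supseteq(t')^\Diamond$, and then $(\Gamma,s')<(\Delta,t')$ by (V).
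\end{proof}

\begin{lem}[Truth Lemma]\label{truth}
For all $\delta\in\Sub(\varphi)$ and $(\Gamma,s)\in\widehat X$,
\[
(\Gamma,s)\models_{\widehat v}\delta\iff\delta\in s.
\]
\end{lem}

\begin{proof}
We use induction on $\delta$. The atomic and Boolean cases are immediate. For the modal cases, let $x$ be the point that Lemma~\ref{rank} provides for $\Gamma$ and $s$.

Let $\delta=\exists\psi$. Then $\exists\psi\in s$ iff $\psi$ is true somewhere in $E[x]$, iff $\psi\in t$ for some $t\in\Gamma$. By the induction hypothesis, this is equivalent to $(\Gamma,s)\models_{\widehat v}\exists\psi$.

Let $\delta=\Diamond\psi$. First suppose that $(\Gamma,s)\mathrel{\widehat R}(\Delta,t)$ and $(\Delta,t)\models_{\widehat v}\psi$. Then $\psi\in t$ by the induction hypothesis, so $\Diamond\psi\in t$ because $R$ is reflexive. Since $s^\Diamond\supseteq t^\Diamond$, we get $\Diamond\psi\in s$.

Conversely, suppose that $\Diamond\psi\in s$. By the induction hypothesis, it is enough to find an $\widehat R$-successor $(\Delta,t)$ of $(\Gamma,s)$ with $\psi\in t$. If $\psi\in s$, take $(\Gamma,s)$ itself. Otherwise $x\models\neg\psi\wedge\Diamond\psi$, and so $x\models\partial\psi$. By Lemma~\ref{passive}, there is $y\in R[x]$ with $y\models\psi\wedge\neg\partial\psi$. Put $(\Delta,t)=(q(y),\tau(y))$, so that $\psi\in t$. By Lemma~\ref{monotone}, $\Gamma\preceq\Delta$ and $s^\Diamond\supseteq t^\Diamond$. The inclusion is proper because $\partial\psi\in s^\Diamond\setminus t^\Diamond$. By the choice of $x$, either $\Delta=\Gamma$, and then (H) holds, or $\rho(\Delta)<\rho(\Gamma)$, and then (V) holds. In both cases $(\Gamma,s)<(\Delta,t)$.
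\end{proof}

\begin{thm}\label{fmp}
$\MGrz$ has the fmp. More precisely, a non-theorem of $\MGrz$ with $n$ subformulae is refuted in a frame that validates $\MGrz$ and has at most $4^n\cdot 2^{4^n}$ points.
\end{thm}

\begin{proof}
If $\MGrz\not\vdash\varphi$, then $\varphi\notin\tau(x)$ for some $x\in X$. By Lemma~\ref{truth}, $\varphi$ is false at $(q(x),\tau(x))$. By Lemma~\ref{frame}, $\widehat{\mathfrak F}$ validates $\MGrz$. Since $|S|\leq 2n$, there are at most $4^n$ types and at most $2^{4^n}$ quasistates.
\end{proof}

\begin{cor}
$\MGrz$ is Kripke complete and decidable.
\end{cor}

\begin{proof}
Completeness is immediate. To decide a formula, check it on all partially ordered $\mathbf{MS4}$-frames up to the size given in Theorem~\ref{fmp}.
\end{proof}

\section{Conclusions}\label{conclusion}

We have reproved the main result of \cite{BK24}, with a doubly exponential bound on the size of countermodels. The deduction in \cite{BK24} that $\MGrz$ is the one-variable fragment of $\mathbf{QGrz}$ relies on the selective filtration only through the completeness of $\MGrz$, so it can be based on Theorem~\ref{fmp} instead.

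The lemmas above remain true for the canonical model of any consistent normal extension of $\MGrz$. To treat such an extension, one therefore only has to make $\widehat{\mathfrak F}$ validate the additional axioms. We illustrate this with
\[
\mathbf{MGrzB}=\MGrz+\Diamond\exists p\to\exists\Diamond p
\qquad\text{and}\qquad
\Grz_u=\MGrz+\Diamond p\to\exists p .
\]
The fmp of the first logic was left open in \cite{BK24} and proved in \cite{BK25}. That of the second is in \cite[Sec.~8]{BK24}.

\begin{cor}
$\mathbf{MGrzB}$ and $\Grz_u$ have the fmp, with the same bound as in Theorem~\ref{fmp}.
\end{cor}

\begin{proof}
The Barcan formula $\Diamond\exists p\to\exists\Diamond p$ is Sahlqvist, and its frame condition is
\begin{equation}\label{barcan}
\text{if } x\mathrel{R}y\mathrel{E}z, \text{ then } x\mathrel{E}u\mathrel{R}z \text{ for some } u. \tag{B}
\end{equation}
Thus (\ref{barcan}) holds in the canonical frame of $\mathbf{MGrzB}$. Add to the definition of $\Gamma\preceq\Delta$ the requirement that for each $t\in\Delta$ there is $s\in\Gamma$ with $s^\Diamond\supseteq t^\Diamond$. The relation $\preceq$ is still transitive. Lemma~\ref{monotone} still holds: if $x\mathrel{R}y\mathrel{E}y'$, then (\ref{barcan}) gives $x'\in E[x]$ with $x'\mathrel{R}y'$, whence $\tau(x')^\Diamond\supseteq\tau(y')^\Diamond$. The other proofs are unchanged.

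It remains to check (\ref{barcan}) in $\widehat{\mathfrak F}$. Let $(\Gamma,s)\mathrel{\widehat R}(\Delta,t)\mathrel{\widehat E}(\Delta,t')$. If $\Gamma=\Delta$, take $u=(\Delta,t')$. Otherwise (V) holds, and the new requirement gives $s'\in\Gamma$ with $(\Gamma,s')<(\Delta,t')$. Take $u=(\Gamma,s')$.

The axiom $\Diamond p\to\exists p$ is also Sahlqvist, with frame condition $R\subseteq E$. So for $\Grz_u$, we always have $\Delta=\Gamma$ in the last paragraph of the proof of Lemma~\ref{truth}, and clause (V) can be deleted. Lemmas~\ref{frame} and~\ref{truth} then still hold, and $\widehat R\subseteq\widehat E$.
\end{proof}

\end{document}
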